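\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\n}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ricci-Flat Metrics on Two-Step Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open question whether every nilpotent Lie group carries a left-invariant Ricci-flat metric of some signature. We answer it for all 2-step groups, up to an abelian factor of sublinear dimension: if $\n$ is any real 2-step nilpotent Lie algebra of dimension $n$, then $\n\oplus\R^k$ has a Ricci-flat metric whenever $k\geq Cn^{5/6}$, where $C$ is an absolute constant. The proof reduces the Ricci-flat equation to matching the signatures of two quadratic forms, and achieves the match by a fixed point argument.

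We also show that no abelian factor is needed when $\dim[\n,\n]\geq n/2-n^{1/3}/4$.

The last section gives consequences for compact nilmanifolds.
\end{abstract}

\section{Introduction}

A homogeneous Riemannian metric with zero Ricci curvature is flat, by the theorem of Alekseevskii and Kimel'fel'd. In indefinite signature there are many non-flat examples, and no nilpotent Lie group is known which lacks a left-invariant Ricci-flat metric. Whether such a metric always exists is an open question, recorded in \cite{Conti}. (Einstein metrics of nonzero scalar curvature are obstructed, see \cite{CR,Conti2}.)

Conti \cite{Conti} proved existence in dimension at most 7, and for algebras with a nice basis in dimension at most 9. In arbitrary dimension the known results concern special classes. Conti, del Barco and Rossi \cite{CdBR} treated the 2-step algebras attached to graphs and, more generally, nice algebras of dimension $n$ whose center has dimension at least $(n-3)/2$. Algebras with large center were also treated by Yan and Deng; see the introduction of \cite{Conti}. For 2-step algebras coming from quivers see \cite{Miz}, and for the Lorentzian 2-step case see \cite{Bou}.

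Let $\n$ be an arbitrary real 2-step nilpotent Lie algebra of dimension $n$, and put $m=n-2\dim[\n,\n]$. A Ricci-flat metric is easy to find when $m\leq 0$. When $m>0$ one can force the center to be large by passing to $\n\oplus\R^m$. This factor may have dimension proportional to $n$, and we know of no earlier sublinear bound valid for all 2-step algebras. We prove the following.\\

\textbf{Theorem \ref{thm: stable}} \textit{There is an absolute constant $C$ such that, for every real 2-step nilpotent Lie algebra $\n$ of dimension $n$ and every $k\geq Cn^{5/6}$, the algebra $\n\oplus\R^k$ admits a Ricci-flat metric.}\\

\textbf{Theorem \ref{thm: window}} \textit{Every real 2-step nilpotent Lie algebra $\n$ of dimension $n$ with $\dim[\n,\n]\geq n/2-n^{1/3}/4$ admits a Ricci-flat metric.}\\

Neither theorem assumes genericity or a special basis. They fall short of the full question: we do not remove the abelian factor in general, and we say nothing about higher step.

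The Ricci tensor is a moment map for the change of basis action on Lie brackets \cite{CR}, so we are looking for a zero of this map on a given real orbit. The convexity available in definite signature is missing here. We work with a family of metrics on which the equation says that two real quadratic forms are equivalent. Over $\mathbb C$ it would be enough to match their ranks; over $\R$ we must match their signatures. We first bring the ranks close together by an extremal choice of subspaces. We then remove the remaining discrepancy using Brouwer's theorem.

\section{Notation and Preliminaries}

A \textit{metric} on a Lie algebra is a nondegenerate symmetric bilinear form $g$. If the algebra is nilpotent and $\{X_i\}$ is an orthogonal basis with $g(X_i,X_i)=\epsilon_i=\pm1$, then by \cite[Proposition 2.1]{CR}
\begin{equation}\label{eq: ricci}
\ric(X,X)=\frac14\sum_{i,j}\epsilon_i\epsilon_j\, g([X_i,X_j],X)^2-\frac12\sum_i\epsilon_i\, g([X,X_i],[X,X_i]).
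\end{equation}

Throughout, $\n=V\oplus W$ as a vector space, where $W$ is central and contains $[\n,\n]$. We set
$$q=\dim V,\qquad m=\dim V-\dim W.$$
An element $\omega\in W^*$ gives a skew form $\omega([\cdot,\cdot])$ on $V$, and we write $\omega v=\omega([v,\cdot])\in V^*$. For subspaces $F\subseteq W^*$ and $E\subseteq V$, the span of all $\omega v$ with $\omega\in F$ and $v\in E$ is denoted by $FE$. The \textit{index} of a real quadratic form is its number of negative squares.

\subsection*{Ranks and dimensions}

We use the standard dimension theory of semialgebraic sets \cite{BCR}. Such a set is a finite union of semialgebraic submanifolds. If all fibers of a semialgebraic map onto a set of dimension $a$ have dimension at most (at least) $b$, then the source has dimension at most (at least) $a+b$. The next fact is classical, cf.\ \cite{Fla}.

\begin{lemma}\label{lemma: rank}
Let $A_t$ be a differentiable curve of linear maps, none of which has larger rank than $A_0$. Then $A_0'(\ker A_0)\subseteq\im A_0$. In particular, if $A$ has maximal rank in a linear space of maps, then every map in that space sends $\ker A$ into $\im A$.
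\end{lemma}

\begin{proof}
Let $e_1,\dots,e_\rho$ be a basis of a complement of $\ker A_0$. If $e\in\ker A_0$ and $A_0'e\notin\im A_0$, then $A_te_1,\dots,A_te_\rho,t^{-1}A_te$ are independent for small $t\neq0$, a contradiction.
\end{proof}

\subsection*{Balanced pairs}

Subspaces $E\subseteq V$ and $F\subseteq W^*$ form a \textit{null pair} if $F$ annihilates $[E,E]$. The \textit{excess} of the pair is $\dim E-\dim F$. Given bases $\{e_i\}$ of $E$ and $\{f_a\}$ of $F$, and nonzero real \textit{weights} $h_i$ and $c_a$, define
$$Q_1=\sum_{i<j}h_ih_j\,[e_i,e_j]^2,\qquad Q_2=\sum_{i,a}h_ic_a\,(f_ae_i)^2 .$$
Here $Q_1$ is a quadratic form on $W^*$ whose radical contains $F$, and $Q_2$ is a quadratic form on $V$ whose radical contains $E$. They depend only on the tensors $\sum h_ie_i^2$ and $\sum c_af_a^2$.

\begin{defin}
A null pair is balanced if, for some choice of bases and weights, $Q_1$ and $Q_2$ have the same rank and the same index.
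\end{defin}

\begin{prop}\label{prop: metric}
If $\n$ has a balanced pair of excess $e$, then $\n\oplus\R^k$ admits a Ricci-flat metric for every $k\geq|e-m|$.
\end{prop}

\begin{proof}
Suppose first that $e=m$. The metric below has the block form used in \cite{CP} for degenerate centers. Rescale the bases so that all weights are $\pm1$. Write $V=E\oplus V_1$ and $W=W_0\oplus W_1$, where $W_1$ is the annihilator of $F$. Then $\dim V_1=\dim W_1$. The form $Q_1$ descends to $W^*/F=W_1^*$, so there is an isomorphism $\varphi:V_1\to W_1^*$ with $Q_1(\varphi v)=Q_2(v)$.

Define $g$ by making $E$, $W_0$ and $V_1\oplus W_1$ mutually orthogonal, with $g(e_i,e_j)=h_i\delta_{ij}$ and $g|_{W_0}=\sum c_af_a^2$. Take $V_1$ and $W_1$ to be isotropic, and put $g(v,w)=(\varphi v)(w)$ for $v\in V_1$, $w\in W_1$.

The inverse of $g$ is $\sum h_ie_i\otimes e_i$ plus terms having a factor in $W$. As $W$ is central, the sums in \eqref{eq: ricci} reduce to sums over the $e_i$. Let $X\in\n$ have component $v$ in $V_1$. The functional $g(\cdot,X)$ restricts to $\varphi v$ on $W_1\supseteq[E,E]$, and $g|_W=\sum c_af_a^2$. Hence
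$$\ric(X,X)=\tfrac12Q_1(\varphi v)-\tfrac12Q_2(v)=0.$$

If $e>m$, adjoin $\R^{e-m}$ to $V$. If $e<m$, adjoin $\R^{m-e}$ to $W$ and extend $F$ by zero. The pair stays balanced and the first case applies. Further abelian factors may be added orthogonally.
\end{proof}

\textit{Remark}. The pairs $(0,F)$ are balanced. So $\n$ is Ricci-flat for some metric if $m\leq0$, and so is $\n\oplus\R^m$ if $m>0$.

\section{Subspaces with Few Brackets}

For a subspace $L\subseteq V$ put
$$\delta(L)=\dim L-\dim[L,L].$$
The elements of $[L,L]^*$ are skew forms on $L$. Partition $[L,L]^*$ into finitely many semialgebraic submanifolds on each of which the rank is constant, and call these the \textit{strata}. Only the zero form has rank zero. The count in part (b) below is modeled on the one behind geometric rank \cite{KMZ}.

\begin{lemma}\label{lemma: strata}
Let $L\subseteq V$ be a subspace.
\begin{enumerate}
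\item[(a)] If $\omega$ lies in a stratum $\Sigma$ of rank $\rho$ and has kernel $K\subseteq L$, then $\dim[K,K]\leq\dim[L,L]-\dim\Sigma$. Hence $\delta(K)\geq\delta(L)+\dim\Sigma-\rho$.
\item[(b)] If $\dim\ker(\ad x|_L)\geq c$ for all $x\in L$, then $\delta(K)\geq c$ for some subspace $K\subseteq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: rank}, the tangent space $T_\omega\Sigma$ annihilates $[K,K]$. This gives (a).

For (b) we may assume $\gamma=c-\delta(L)>0$. For each $x\in L$, the annihilator of $[x,L]$ in $[L,L]^*$ has dimension at least $\gamma$. So the set of pairs $(x,\omega)$ with $\omega\neq0$ and $x\in\ker\omega$ has dimension at least $\dim L+\gamma$. Its part over a stratum $\Sigma$ of rank $\rho$ has dimension $\dim\Sigma+\dim L-\rho$. Thus $\dim\Sigma-\rho\geq\gamma$ for some $\Sigma$, and (a) applies.
\end{proof}

For an integer $d\geq1$, call $L$ \textit{$d$-minimal} if it is minimal among subspaces with $\delta\geq d$. This is a linear analogue of the ab-maximal $p$-groups, for which see \cite{ES}. Passing to a hyperplane lowers $\delta$ by at most one, so $\delta(L)=d$. Lemma \ref{lemma: strata}(a) gives
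\begin{equation}\label{eq: strata}
\dim\Sigma<\rho\quad\mbox{for every stratum $\Sigma$ of rank $\rho>0$.}
\end{equation}
Lemma \ref{lemma: strata}(b), with $c=d+1$, shows that $[x,L]=[L,L]$ for some $x\in L$, hence for generic $x$.

\begin{prop}\label{prop: zero}
If a subspace $M\subseteq V$ satisfies $\dim[M,M]<d\leq\delta(M)$, then there is a balanced pair $(E,0)$ with $\dim E=d$.
\end{prop}

\begin{proof}
Take a $d$-minimal $L\subseteq M$ and $x\neq0$ in $L$ with $[x,L]=[L,L]$. Let $x,z_1,\dots,z_{d-1}$ be a basis of $\ker(\ad x|_L)$, and let $\sigma:[L,L]\to L$ be a right inverse of $\ad x$. Fix a Euclidean structure on $[L,L]$ with orthonormal basis $w_1,\dots,w_r$; note that $r\leq d-1$. Use it to identify $S^2[L,L]$ with the symmetric operators. For $H\geq0$ and $t>0$ put
$$e_0=x/t,\qquad e_i=z_i+t\,\sigma(H^{1/2}w_i)\quad(1\leq i\leq r),\qquad e_i=z_i\quad(r<i<d).$$
These $d$ vectors are independent. Give $e_0$ weight $-1$ and the others weight $1$. Then
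$$Q_1=\Phi_t(H)-H,\qquad\mbox{where }\ \Phi_t(H)=\sum_{1\leq i<j}[e_i,e_j]^2\geq0.$$
As $t\to0$, the map $\Phi_t$ tends to a constant $\Phi_0$, uniformly on bounded sets. For small $t$ it therefore preserves the compact convex set $\{H\geq0:\tr H\leq1+\tr\Phi_0\}$. At a fixed point we have $Q_1=0=Q_2$.
\end{proof}

\subsection*{A small subspace with almost all brackets}

From now on $\kappa=\lceil28\,q^{5/6}\rceil$.

\begin{prop}\label{prop: core}
Let $L\subseteq V$ be $d$-minimal, with $r=\dim[L,L]\geq\kappa$. There is a subspace $B\subseteq L$ such that the annihilator $G\subseteq[L,L]^*$ of $[B,B]$ has the following properties.
\begin{enumerate}
\item[(a)] $\dim B\leq\kappa$ and $\dim G\leq2\kappa$.
\item[(b)] The subspace $GB\subseteq L^*$ has dimension at least $r-\kappa$.
\item[(c)] Some nonzero $\omega\in G$ has a kernel $K\subseteq L$ with $\dim[K,K]\leq\kappa$.
\end{enumerate}
\end{prop}

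\begin{proof}
Let $j$ be the largest integer with $r-\binom j2\geq\kappa$, and let $t=\lceil q^{1/6}\rceil$. Since $r\leq q$ we have $j\leq3\sqrt q$, and so
\begin{equation}\label{eq: kappa}
q/t+t^2(j+t)+2j+1\leq\kappa .
\end{equation}

Fix a form $\omega$ of rank at least $2j$. The tuples $(b_1,\dots,b_j)\in L^j$ whose span is isotropic for $\omega$ have codimension at least $\binom j2$. To see this, choose the $b_i$ in turn, and suppose the earlier covectors $\omega b_l$ span a space of dimension $\rho<j$. Isotropy imposes $\rho$ conditions on $b_i$, while requiring $\omega b_i$ to lie in that span imposes at least $j$. So the tuples for which the second case occurs exactly $e$ times have codimension at least $\binom{j-e}2+ej\geq\binom j2$.

Now let $B_0$ be spanned by a generic tuple, and let $G_0$ be the annihilator of $[B_0,B_0]$. By the count just made,
$$\dim(G_0\cap\Sigma)\leq\dim\Sigma-\tbinom j2$$
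for every stratum $\Sigma$ of rank at least $2j$ which meets $G_0$. The other strata have dimension less than $2j$, by \eqref{eq: strata}. As $\dim G_0\geq r-\binom j2>2j$, it follows that $\dim G_0=r-\binom j2<\kappa+j$. Any subspace of $G_0$ meets some stratum in a set of full dimension, so we also obtain:
\begin{quote}
$(\dagger)$ A subspace of $G_0$ of codimension $e$ and of dimension greater than $2j$ contains a nonzero form lying in a stratum of dimension at least $r-e$. By \eqref{eq: strata}, this form has rank greater than $r-e$.
\end{quote}

Put $J_0=0$. For $1\leq i\leq t$ choose $y_i\in L$ so that $J_i=J_{i-1}+G_0y_i\subseteq L^*$ has the largest possible dimension. For some $i$ the increment $e=\dim J_i/J_{i-1}$ is at most $q/t$. Among the maps $G_0\to L^*/J_{i-1}$, $\omega\mapsto\omega y$, the one with $y=y_i$ has maximal rank $e$. By Lemma \ref{lemma: rank}, its kernel $G'$ satisfies $G'L\subseteq J_i$. By \eqref{eq: kappa} we may apply $(\dagger)$ to $G'$, and we get $\dim J_t\geq r-q/t$.

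Let $B$ be spanned by $B_0$ and $y_1,\dots,y_t$. Then (a) holds, and $G$ has codimension at most $t(j+t)$ in $G_0$. Hence $\dim GB\geq\dim J_t-t^2(j+t)\geq r-\kappa$. Part (c) follows from $(\dagger)$, applied to $G$, and Lemma \ref{lemma: strata}(a).
\end{proof}

\section{Balanced Pairs and Ricci-Flat Metrics}

With positive weights, $Q_1$ and $Q_2$ are semidefinite of ranks $\dim[E,E]$ and $\dim FE$. If the first rank is the larger, we can lower it by giving one vector $x$ a large negative weight. This creates negative squares in both forms, and these have to be matched as well.

\begin{prop}\label{prop: criterion}
Let $(E,F)$ be a null pair with $s=\dim F$ and $\Delta=\dim[E,E]-\dim FE\geq0$. Suppose there are an integer $\lambda$, a subspace $E_0\subseteq E$, a vector $x\in E\setminus E_0$ and a form $\omega\in F$ such that
\begin{enumerate}
\item[(a)] $\dim E_0\leq\lambda$ and $[E_0,E_0]+[x,E_0]=[E,E]$,
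\item[(b)] $\dim\omega E>2\lambda$,
\item[(c)] $\dim[x,E]\geq\Delta+s+2\lambda$.
\end{enumerate}
Then $(E,F)$ is balanced.
\end{prop}

\begin{proof}
Write $F=\R\omega\oplus F'$. We will choose a decomposition $E=\R x\oplus E_0\oplus E_1\oplus E_2\oplus E_3$. For small $\eps>0$, basis vectors of the summands receive the following weights.
$$\begin{array}{ccccc|cc}
x&E_0&E_1&E_2&E_3&\omega&F'\\ \hline
-\eps^{-3}&1&-\eps&\eps^3&\eps^4&\eps^{-8}&1
\end{array}$$
All bases are fixed except that of $E_2$. It enters through the positive definite tensor $\tau=\sum e_i^2\in S^2E_2$, which is our unknown.\\

\noindent\textbf{The form $Q_2$.} We have $Q_2=\sum_{i=1}^{10}\pm\eps^{a_i}P_i$ with $a_1<\dots<a_{10}$. Each $P_i$ is a sum of squares of covectors spanning a space $S_i$ which does not depend on $\tau$. In order, the $S_i$ are
$$\R\omega x,\ \omega E_0,\ \omega E_1,\ \omega E_2,\ \omega E_3,\ F'x,\ F'E_0,\ F'E_1,\ F'E_2,\ F'E_3,$$
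and the minus signs occur for $i=1,3,6,8$. Choose $V=D_1\oplus\dots\oplus D_{11}$ so that $D_i\oplus\dots\oplus D_{11}$ is the annihilator of $S_1+\dots+S_{i-1}$. Then $D_{11}$ lies in the radical of $Q_2$. Rescale $D_i$ by $\eps^{-a_i/2}$ for $i\leq10$. As $\eps\to0$, the rescaled form tends to the direct sum of the definite forms $\pm P_i|_{D_i}$. So for small $\eps$, uniformly for $\tau$ in compact sets, $Q_2$ has rank $\dim FE$ and index
$$\nu=\sum_{i=1,3,6,8}\dim\frac{S_1+\dots+S_i}{S_1+\dots+S_{i-1}} .$$

The number $\nu$ depends on $E_1$ but not on $E_2$ or $E_3$. For $E_1=0$ it is at most $s$. Adjoining to $E_1$ a vector $e$ with $\omega e\notin\omega(\R x+E_0+E_1)$ raises $\nu$ by at least $1$ and at most $s$. By (b) this can be done $\lambda$ times. Put $u=\dim[x,E_0]\leq\lambda$. Stopping as soon as $\nu\geq u$, we obtain $E_1$ with
$$\dim E_1\leq\lambda,\qquad u\leq\nu\leq u+s.$$
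Let $N=[x,E_0+E_1]$. By (c) there is a subspace $E_2\subseteq E$ of dimension $\Delta+\nu-u$ which $\ad x$ maps injectively to $[E,E]/N$. It meets $\R x+E_0+E_1$ trivially. Let $E_3$ be any remaining complement.\\

\noindent\textbf{The form $Q_1$.} We may regard $Q_1$ as a form on $[E,E]^*$. It is
$$Q_1=-\eps^{-3}A_0+\eps^{-2}A_1+P-H+O(\eps).$$
Here $A_l=\sum[x,e]^2$ and $H=\sum[x,e]^2$, summed over the bases of $E_l$ and $E_2$ respectively, and $P=\sum[e,e']^2$, summed over pairs from the basis of $E_0$.

Write $[E,E]^*=Y_0\oplus Y_1\oplus Y$, where $Y$ is the annihilator of $N$ and $Y_1\oplus Y$ is the annihilator of $[x,E_0]$. By (a), $P$ is positive definite on $Y$. Let $Y_3\subseteq Y$ be the annihilator of $[x,E_2]$, and let $Y_2$ be its $P$-orthogonal complement in $Y$. Then $\dim Y_2=\Delta+\nu-u$, and $\tau\mapsto H|_{Y_2}$ is a homeomorphism onto the positive definite forms on $Y_2$.

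Rescale $Y_0$ by $\eps^{3/2}$ and $Y_1$ by $\eps$. The rescaled form converges, uniformly for $\tau$ in compact sets, to
$$(-A_0|_{Y_0})\oplus(A_1|_{Y_1})\oplus(P-H)|_{Y_2}\oplus(P|_{Y_3}).$$
For small $\eps$ it is therefore nondegenerate of index $u$ on $Y_0\oplus Y_1\oplus Y_3$. The Schur complement $\Psi_\eps(H)$ of this block is a form on $Y_2$. It is continuous in $H$ and converges to $(P-H)|_{Y_2}$.

Fix a negative semidefinite form $T$ of rank $\nu-u$ on $Y_2$. Fix a closed ball of positive definite forms centered at $P|_{Y_2}-T$. For small $\eps$, the map $H\mapsto H+\Psi_\eps(H)-T$ sends this ball to itself. At a fixed point $\Psi_\eps(H)=T$. Then $Q_1$ has index $u+(\nu-u)=\nu$ and rank $\dim[E,E]-\Delta=\dim FE$, as does $Q_2$.
\end{proof}

We can now state the main results.

\begin{thm}\label{thm: stable}
There is an absolute constant $C$ such that, for every real 2-step nilpotent Lie algebra $\n$ of dimension $n$ and every $k\geq Cn^{5/6}$, the algebra $\n\oplus\R^k$ admits a Ricci-flat metric.
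\end{thm}

\begin{thm}\label{thm: window}
Every real 2-step nilpotent Lie algebra $\n$ of dimension $n$ with $\dim[\n,\n]\geq n/2-n^{1/3}/4$ admits a Ricci-flat metric.
\end{thm}

\textit{Remark}. The proof gives $C=1500$. The metric on $\n\oplus\R^k$ need not be a product metric.

\section{Proofs of Main Theorems}

In this section $W=[\n,\n]$. By the remark after Proposition \ref{prop: metric} we may assume $m\geq1$. Theorem \ref{thm: stable} rests on the following statement, which covers the algebras that are far from the hypothesis of Proposition \ref{prop: zero}.

\begin{prop}\label{prop: main}
Suppose that $m\geq18\kappa$ and that
\begin{quote}
$(*)$ no subspace $M\subseteq V$ has both $\delta(M)\geq m-16\kappa$ and $\dim[M,M]\leq m+16\kappa$.
\end{quote}
Then there is a balanced pair whose excess lies between $m-2\kappa$ and $m+16\kappa$.
\end{prop}

We deduce the theorem first and prove the proposition afterwards.\\

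\textbf{Proof of Theorem \ref{thm: stable}.}
We show that any $k\geq49\kappa$ will do; this is enough because $\kappa\leq29n^{5/6}$. If $m<18\kappa$, apply Proposition \ref{prop: metric} to the pair $(0,0)$. If $m\geq18\kappa$ and $(*)$ holds, apply it to the pair from Proposition \ref{prop: main}.

In the remaining case some $M$ violates $(*)$. Put $l=32\kappa+1$ and adjoin $\R^l$ to $V$, which replaces $m$ by $m+l$. The subspace $M\oplus\R^l$ satisfies the hypothesis of Proposition \ref{prop: zero} with $d=m+16\kappa+1$. This gives a balanced pair for $\n\oplus\R^l$ whose excess differs from $m+l$ by $16\kappa$. By Proposition \ref{prop: metric}, any $k\geq48\kappa+1$ will do. \qed\\

\textbf{Proof of Proposition \ref{prop: main}.}
Since $\delta(V)=m$, there is an $m$-minimal subspace $L\subseteq V$. Put $r=\dim[L,L]$, so that $\dim L=m+r$. By $(*)$ we have $r>m+16\kappa$. Take $B$, $G$, $\omega$ and $K$ from Proposition \ref{prop: core}, and lift $G$ linearly to a subspace of $W^*$. Fix a complete flag
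$$0=F_0\subset F_1=\R\omega\subset\dots\subset F_{s_0}=G,\qquad s_0\leq2\kappa.$$
Call a subspace $E$ \textit{$s$-admissible} if $B\subseteq E\subseteq L$ and $(E,F_s)$ is a null pair. Let $R(s,d)$ be the largest value of $\dim F_sE$ over all $s$-admissible $E$ of dimension $d$, or $-\infty$ if there are none. We stress that $F_sE$ is taken in $V^*$, not in $L^*$. Dropping a form, or passing to a hyperplane containing $B$, gives
\begin{equation}\label{eq: steps}
R(s,d)\leq R(s-1,d)+d,\qquad R(s,d)\leq R(s,d-1)+s\qquad(s\geq1,\ d>\dim B).
\end{equation}
For an $s$-admissible $E$ let $E^\perp=\{w\in L:F_s([w,E])=0\}$. It contains $E$, and
\begin{equation}\label{eq: perp}
\dim E^\perp\geq m+r-\dim F_sE .
\end{equation}

\begin{lemma}\label{lemma: numbers}
There are $s\geq1$ and $d$ with $m\leq d\leq m+16\kappa$ such that
$$r-d+14\kappa\leq R(s,d)\leq r-2\kappa.$$
\end{lemma}

\begin{proof}
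We first find $s$ with $R(s,m)\geq r-m$. Starting from $B$, choose a chain $Z_{s_0}\subseteq\dots\subseteq Z_0=L$ in which $Z_s$ is a maximal $s$-admissible subspace. If $\dim Z_{s_0}\geq m$, then $R(s_0,m)\geq\dim GB\geq r-\kappa$. Otherwise there is an $s$ with $\dim Z_{s+1}<m\leq\dim Z_s$. By maximality, $Z_{s+1}$ is the annihilator in $L$ of $F_{s+1}Z_{s+1}$. Hence $\dim F_{s+1}Z_{s+1}>r$, and so $\dim F_sZ_{s+1}>r-m$. Any subspace of dimension $m$ between $Z_{s+1}$ and $Z_s$ now gives $R(s,m)>r-m$.

Fix the least $s$ with $R(s,m)\geq r-m-2\kappa$. Since $R(0,m)=0$ we have $s\geq1$, and \eqref{eq: steps} gives $R(s,m)<r-2\kappa$.

Suppose that $d\geq m$ and $0\leq R(s,d)<r-d+14\kappa$. By \eqref{eq: perp}, a subspace $E$ attaining $R(s,d)$ has $\dim E^\perp>d$. It can therefore be enlarged, and $R(s,d+1)\geq R(s,d)$. Consequently there is a least $d\geq m$ with $R(s,d)\geq r-d+14\kappa$, and it is at most $m+16\kappa$. If $d=m$ we are done. If $d>m\geq18\kappa$, then \eqref{eq: steps} gives $R(s,d)<r-d+1+16\kappa\leq r-2\kappa$.
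\end{proof}

Fix these $s$ and $d$, and write $F=F_s$ and $R=R(s,d)$. Consider pairs $(E,x)$ where $E$ is $s$-admissible of dimension $d$, $\dim FE=R$ and $x\in E\setminus B$. Let $b$ be the largest value of $\dim[x,E]$ among them, and call the pairs attaining it \textit{optimal}.

\begin{lemma}\label{lemma: breadth}
We have $b\geq r-R+12\kappa$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{lemma: numbers}, $b<d-2\kappa\leq d-\dim B-1$.

Let $(E,x)$ be optimal. If $E=E'\oplus\R e$ with $B\subseteq E'$, and $w\in E^\perp$, then $E_\eps=E'+\R(e+\eps w)$ is $s$-admissible. For small $\eps$ it has dimension $d$, and $\dim FE_\eps=R$ by semicontinuity of rank and maximality of $R$. We use this deformation twice.

First, the kernel of $\ad x|_E$ has dimension greater than $\dim B+1$. So we may take $e$ in this kernel, with $E'\supseteq B+\R x$. Then $[x,E_\eps]=[x,E]+\R[x,w]$ for $\eps\neq0$. Maximality of $b$ gives
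\begin{equation}\label{eq: optimal}
\dim[x,E^\perp]=b\quad\mbox{for every optimal pair }(E,x).
\end{equation}

Second, take $e=x$. By semicontinuity, $(E_\eps,x+\eps w)$ is optimal for small $\eps$. The space $E_\eps^\perp$ contains $\{y\in E^\perp:F([y,w])=0\}$, which has codimension at most $s$ in $E^\perp$. By \eqref{eq: optimal}, $\ad(x+\eps w)$ has rank at most $b+s$ on $E^\perp$. This is a polynomial condition, so it holds for all $\eps$. As $w\in E^\perp$ is arbitrary, $\ad y$ has rank at most $b+s$ on $E^\perp$ for every $y\in E^\perp$.

By \eqref{eq: perp} there is a subspace $M'\subseteq E^\perp$ of dimension $m+r-R$. This is at most $2m+2\kappa$ by Lemma \ref{lemma: numbers}. For every $y\in M'$,
$$\dim\ker(\ad y|_{M'})\geq m+r-R-b-s\geq m-14\kappa.$$
Lemma \ref{lemma: strata}(b) gives $M\subseteq M'$ with $\delta(M)\geq m-14\kappa$. Then $\dim[M,M]=\dim M-\delta(M)\leq m+16\kappa$, contrary to $(*)$.
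\end{proof}

To finish, we check the hypotheses of Proposition \ref{prop: criterion} for an optimal pair $(E,x)$, with $\lambda=5\kappa$. Since $[B,B]\subseteq[E,E]\subseteq[L,L]$, we have $r-2\kappa\leq\dim[E,E]\leq r$. Thus $0\leq\Delta\leq r-R$, and (c) follows from Lemma \ref{lemma: breadth}.

For (a), extend $x$ and a basis of $B$ to a basis of $E$. The quotient $[E,E]/[B,B]$ is spanned by at most $2\kappa$ brackets of basis vectors. Let $E_0$ be spanned by $B$ and the basis vectors other than $x$ which occur in these brackets. Its dimension is at most $5\kappa$.

For (b), recall that the kernel $K$ of $\omega$ on $L$ has $\dim[K,K]\leq\kappa$. By $(*)$ we have $\delta(K)<m-16\kappa$, so $\dim K<m-15\kappa$. Hence $\dim\omega E\geq d-\dim K>15\kappa$.

So $(E,F)$ is balanced. Its excess $d-s$ lies between $m-2\kappa$ and $m+16\kappa$. \qed\\

It remains to prove Theorem \ref{thm: window}. Positive weights suffice here, because $\binom d2=sd$ when $d=2m-1$ and $s=m-1$.\\

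\textbf{Proof of Theorem \ref{thm: window}.}
The hypothesis says that $n\geq8m^3$, so $q\geq4m^3$. If $V$ contains an abelian subspace $E$ of dimension $m$, then $(E,0)$ is balanced of excess $m$ and we are done. Assume it does not. A maximal abelian subspace of any $M\subseteq V$ then has dimension at most $m-1$. It is its own centralizer in $M$, so
\begin{equation}\label{eq: abelian}
\dim M\leq(m-1)(1+\dim[M,M]).
\end{equation}

Put $d=2m-1$ and $s=m-1$, and consider the cone $\Gamma=\{v\in V:\dim[v,V]\leq d^2\}$. We claim that $\dim\Gamma\leq q-d$. If not, $\Gamma$ contains a submanifold of codimension less than $d$ in $V$ on which $\dim[v,V]$ is constant. Let $T$ be its tangent space at a point $v$, and let $M=T\cap\ker\ad v$. By Lemma \ref{lemma: rank}, $[M,M]\subseteq[v,V]$. Then \eqref{eq: abelian} gives
$$q\leq(d-1)+d^2+(m-1)(1+d^2)<4m^3,$$
a contradiction.

Next we construct $E$ of dimension $d$, with $E\cap\Gamma=0$, on which the bracket $\Lambda^2E\to W$ is injective. Suppose $E'$ has these two properties and $\dim E'<d$. Consider the maps $E'\to W/[E',E']$, $e\mapsto[v,e]$, and let $v$ give one of maximal rank. If $e$ lies in its kernel, then $[V,e]\subseteq[E',E']+[v,E']$ by Lemma \ref{lemma: rank}. So $e\in\Gamma$, and $e=0$. Thus the map is injective for generic $v$. A generic $v$ also avoids $E'+\Gamma$, which has dimension less than $q$. Hence $E'+\R v$ again has both properties.

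Finally, let $G\subseteq W^*$ be the annihilator of $[E,E]$; it has codimension $\binom d2=sd$. We construct $F\subseteq G$ of dimension $s$ with $F\otimes E\to V^*$ injective. Suppose $F'\subseteq G$ has this property and $\dim F'<s$. Consider the maps $E\to V^*/F'E$, $e\mapsto\omega e$, for $\omega\in G$, and let $\omega$ give one of maximal rank. If $e$ lies in its kernel, then $Ge\subseteq F'E+\omega E$ by Lemma \ref{lemma: rank}. So $\dim[e,V]=\dim W^*e\leq2sd\leq d^2$, and again $e=0$. We may therefore adjoin $\omega$ to $F'$.

With all weights equal to $1$, both $Q_1$ and $Q_2$ are positive semidefinite of rank $sd$. So $(E,F)$ is balanced of excess $d-s=m$, and Proposition \ref{prop: metric} applies with $k=0$. \qed

\section{Applications to the geometry of nilmanifolds}

A left-invariant metric on a Lie group descends to its left quotient by any lattice. By a theorem of Guediri \cite{Gue}, every left-invariant pseudo-Riemannian metric on a 2-step nilpotent Lie group is geodesically complete. Theorem \ref{thm: stable} thus has the following geometric form.

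\begin{thm}
Let $X$ be a compact 2-step nilmanifold of dimension $n$. For every $k\geq Cn^{5/6}$, the product of $X$ with a $k$-dimensional torus carries a complete, locally homogeneous, Ricci-flat pseudo-Riemannian metric.
\end{thm}

The torus can be omitted under the hypothesis of Theorem \ref{thm: window}. It can also be omitted in the following cases.

\begin{cor}
A real 2-step nilpotent Lie algebra $\n$ of dimension $n$, with center $\mathfrak z$, admits a Ricci-flat metric if one of the following holds.
\begin{enumerate}
\item[(a)] $\dim\mathfrak z-\dim[\n,\n]\geq Cn^{5/6}$.
\item[(b)] $\dim[\n,\n]<n/3$.
\item[(c)] $\n$ is a semidirect product of two abelian Lie algebras.
\end{enumerate}
\end{cor}

\begin{proof}
A complement of $[\n,\n]$ in $\mathfrak z$ is an abelian direct factor, so (a) follows from Theorem \ref{thm: stable}. For the rest take $W=[\n,\n]$; we may assume $m\geq1$. In case (b) we have $\dim W<m$, and Proposition \ref{prop: zero} applies with $M=V$ and $d=m$. In case (c) we can choose $V=V'\oplus V''$ with $V'$ and $V''$ abelian and $\dim V'\leq\dim V''$. If $\dim W<\dim V'$, we are in case (b). Otherwise $\dim V''\geq m$, and any $m$-dimensional $E\subseteq V''$ gives a balanced pair $(E,0)$ of excess $m$.
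\end{proof}

\end{document}
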